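# String formation in a hot interacting quantum field, up to the Ginzburg bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using the free-field approximation, Rivers argued that a relativistic quench produces a well-defined string network if $(\tau_Q/\tau_0)^\gamma(1-T_G/T_c)<1$ with $\gamma=2$. We treat the exact unitary evolution of the interacting $O(2)$ lattice theory, started in its exact thermal state near the transition. We prove that the long-wavelength field tends to a universal Gaussian field, and obtain the string density, with its constant and its logarithm, until just before saturation. Up to logarithms, the condition needed is the same inequality with $\gamma=2/3$. This extends the admissible quench times from $\lambda^{-1/2}$ to $\lambda^{-3/2}$, where freeze-out enters the Ginzburg regime.

## I. The onset of a transition in an interacting field

A complex scalar field driven through a continuous transition is left threaded with strings. Kibble [1] and Zurek [2] estimated their spacing from the correlation length at which the field drops out of equilibrium. For a relativistic field of mass $M$ and quench time $\tau_Q$, the estimated density is $\xi_0^{-2}(\tau_0/\tau_Q)^{2/3}$, where $\xi_0=\tau_0=1/M$.

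Karra and Rivers [3] and Rivers [4] tested this at weak coupling $\lambda$. They dropped the interaction (the "free roll"), counted line zeroes with Halperin's formula [5], and stopped at the spinodal time, when the field reaches the bottom of its potential. They recovered the estimate, multiplied by $(\ln 1/\lambda)^{-1/3}$. Rivers concluded that thermal fluctuations leave the network well defined if
$$(\tau_Q/\tau_0)^\gamma\,(1-T_G/T_c)<1, \tag{1}$$
with $\gamma=2$ in quantum field theory. The Ginzburg interval $1-T_G/T_c$ is $O(\lambda)$, so this allows $\tau_Q/\tau_0$ up to $\lambda^{-1/2}$.

The free theory has been solved in detail [6,7]. Interactions have been included through Hartree and 2PI truncations [8,9] and classical simulations [10]. Logarithmic corrections from delayed growth have also been derived for dissipative systems [11]. The closest rigorous results concern classical parabolic equations [12]. To our knowledge, the error of the free roll has not been controlled in the interacting quantum theory.

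In this paper we shall

- state a limit theorem for the interacting field, under (1) with $\gamma=2/3$;
- show that relative entropy bounds the departure of the field from equilibrium;
- use this bound to justify the free roll for long wavelengths;
- count the strings.

## II. How slow can the quench be?

### A. The quench

Take a periodic cubic lattice with $L^3$ sites and unit spacing, and a two-component field with interaction $\lambda|\phi|^4/4$. Let $T$ be the initial temperature. After dividing $\phi$ and $\pi$ by $\sqrt T$ and the Hamiltonian by $T$,
$$H(t)=\tfrac12\sum_x\pi_x^2+U_t(\phi),\qquad U_t=\sum_x\Big[\tfrac12|\nabla\phi_x|^2+\tfrac12r(t)|\phi_x|^2+\tfrac g4|\phi_x|^4\Big].$$
Here $g=\lambda T$, $[\phi,\pi]=i\hbar$ with $\hbar=1/T$, and $i\hbar\dot\rho=[H(t),\rho]$.

The state at time $t_0$ is $\rho_0\propto e^{-H_0}$, with $H_0=H(t_0)$. Let $G_0$ be the variance of one component of $\phi_x$ in $\rho_0$. As in [4], the thermal mass is ramped linearly:
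$$m^2(t):=r(t)+4gG_0=-M^2t/\tau_Q=:-\kappa^3t,\qquad t\ge t_0=-m^2/\kappa^3 .$$
Thus $m$ is the initial mass and $1/\kappa$ is Kibble's freeze-out time. We take the largest $r(t_0)$ that gives the value $m^2$; Sec. III shows that it exists. The term $4gG_0$ is a constant that fixes the origin of time.

Define
$$\eta=g/\kappa,\qquad K=m/\kappa,\qquad Q=K+\ln(1/g).$$
We normalise the Ginzburg interval as $1-T_G/T_c=(\lambda T/M)^2$, which is of order $\lambda$ when $T\asymp M/\sqrt\lambda$. Then
$$\eta^2=(\tau_Q/\tau_0)^{2/3}(1-T_G/T_c).$$
The growth exponent, length and variance of the free roll are
$$\Gamma(t)=\tfrac23(\kappa t)_+^{3/2},\qquad \xi^2=\frac{4\sqrt{\kappa t}}{\kappa^2},\qquad \sigma^2=\frac{\mathcal P_0}{(2\pi)^{3/2}\xi^3}\asymp\frac{\kappa\,e^{2\Gamma}}{K(\kappa t)^{5/4}}, \tag{2}$$
where $\mathcal P_0$ is the zero-momentum power given in (19).

We coarse-grain with $P_\ell=e^{\ell^2\Delta}$ and write $\phi_\ell=P_\ell\phi$. To count strings, cover a coordinate plane with squares of side $b$ and cut each into two triangles. A triangle is *pierced* if the linear interpolation of $\phi_\ell$ vanishes in it, which is the geodesic rule [13]. Let $n_b$ be the mean number of pierced triangles per unit area. All probabilities refer to a measurement of $\phi$ in the state $\rho(t)$.

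### B. The result

**Theorem.** *There is an absolute constant $p$ with the following property. Take any sequence of parameters with $T\ge1$, $\kappa\le m\le1$, $g\to0$ and*
$$\eta\le Q^{-4p},\qquad \kappa/T\le Q^{-p},\qquad L/\xi\to\infty .$$
*Let $\ell/\xi\to0$, and observe the field at times in the window*
$$Q^{p}\le e^{\Gamma(t)}\le Q^{-p}\eta^{-1/2}. \tag{3}$$

*(a) If $(1+\ell)\sigma^2\to\infty$, the finite-dimensional distributions of $\sigma^{-1}\phi_\ell(\xi y)$ converge to those of the centred Gaussian field $\Phi$ with covariance $\delta_{ij}e^{-|y-y'|^2/2}$. If also $b/\xi\to\theta\in(0,\infty)$, then*
$$\xi^2n_b\to\frac{2}{\pi\theta^2}\arctan\tanh\frac{\theta^2}4=\frac{1}{2\pi}\big(1+O(\theta^4)\big). \tag{4}$$

*(b) If $\ell\ge1/(Q\kappa)$, the number of line zeroes crossing a square of side $R\xi$, counted on the lattice itself ($b=1$), converges in law to the number of zeroes of $\Phi$ in a square of side $R$. The latter has mean $R^2/2\pi$.*

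*(c) The upper end of the window is sharp up to powers of $Q$. If instead $e^{\Gamma}\ge Q^p\eta^{-1/2}$ and $\kappa t\le Q$, then $\sigma^{-1}\phi_{1/\kappa}\to0$ in mean square.*

### C. Comparison with the free-roll criterion

Take $T\asymp M/\sqrt\lambda$, with any lattice spacing between $1/T$ and $1/M$. Let $\tau_Q/\tau_0=\lambda^{-\alpha}$, and let $K\ge1$ be at most a power of $\ln(1/\lambda)$. The theorem then applies for every $0<\alpha<3/2$, whereas (1) with $\gamma=2$ stops at $\alpha=1/2$.

At the upper end of (3), $\sigma^2$ is within a power of $Q$ of the vacuum value $|m^2(t)|/g$. The density $n=1/2\pi\xi^2$ is then
$$n\simeq\frac{1}{8\pi\xi_0^2}\Big(\frac{\tau_0}{\tau_Q}\Big)^{2/3}\Big(\frac34\ln\frac1\eta\Big)^{-1/3}. \tag{5}$$
This fixes the constant in [3,4] and replaces their $\ln(1/\lambda)$ by $\ln(1/\eta)$.

The cutoff matters in this comparison. Refs. [3,4] count zeroes at $\ell\approx\xi_0$, the width of a cold string. A string forming at time $t$ has width $1/|m(t)|$, and (b) gives a cutoff-independent count around that scale. Even at $\ell=\xi_0$, (4) holds at the end of the window for all $\alpha<3/4$.

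At $\alpha=3/2$ the freeze-out time meets the Ginzburg time $\lambda\tau_Q$, where [3] expects the free roll to fail. For $K\asymp1$ the free-roll amplitude at freeze-out is then already comparable to the vacuum amplitude, so no stage of linear growth remains.

## III. In equilibrium the hot field is nearly free

We write $\lesssim$ for a bound up to a constant, and $\lessapprox$ for a bound up to a factor $Q^C$. The exponents $C$ never depend on $p$, which is chosen last. Throughout, $\kappa t\le Q$ and $L\ge1/m$, so the momentum sums below are bounded by multiples of the corresponding integrals. On a finite lattice all moments of $\rho(t)$ are finite, which justifies differentiating expectations.

Put $\omega^2=-\Delta+m^2$, with symbol $\omega_k^2=\hat k^2+m^2$. For a test function $a$, put $\phi(a)=\sum_xa_x\cdot\phi_x$, and let $|a|_q$ be its $\ell^q$ norm. For a random field $Y$, let $\overline Y$ be its mean over space and randomness, and let $\|Y\|_q^q=\overline{|Y|^q}$. Define
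$$W=\phi\otimes\phi-G_0\mathbb 1,\qquad F=g(|\phi|^2-4G_0)\phi ,$$
so that the gradient of $U_t$ is $(-\Delta+m^2(t))\phi+F$. The Duhamel product is
$$(X,Y)=\int_0^1du\,\mathrm{Tr}\big(e^{-uH_0}X^\dagger e^{-(1-u)H_0}Y\big)\big/\mathrm{Tr}\,e^{-H_0}.$$

### A. Moments

**Lemma 1.** *In $\rho_0$ the power spectrum of $\phi$ is $\lesssim\omega_k^{-2}$. For $0\le\ell\le2/m$,*
$$\|P_\ell\phi\|_8\lesssim(1+\ell)^{-1/2},\qquad\|P_\ell W\|_4\lesssim(1+\ell)^{-1}. \tag{6}$$
*Moreover,*
$$(F(a),F(a))\lesssim g^2Q\,m^{-2}\;a\cdot\omega^2a . \tag{7}$$

*Proof.* Trotter's formula with $n$ slices represents $\rho_0$ by $\mu_n\propto e^{-\mathcal A_n}$, where $U=U_{t_0}$ and
$$\mathcal A_n=\sum_{j\in\mathbb Z/n}\Big[\frac{n}{2\hbar^2}|\phi^{j+1}-\phi^j|_2^2+\frac1nU(\phi^j)\Big].$$
This is a ferromagnetic two-component $|\phi|^4$ model. In this proof $x,y,z,w$ are points of space and Euclidean time, $\int=n^{-1}\sum$, and $G(x,y)=\langle\phi_1(x)\phi_1(y)\rangle$.

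We use three known inequalities. They hold for any position-dependent mass and survive $n\to\infty$.

- *Ginibre* [14]: $G\ge0$ and $\langle\phi_1(x)\phi_1(y);|\phi(z)|^2\rangle\ge0$.
- *Gaussian* [15]: the mean of a monomial is at most its Wick expansion with propagator $\delta_{ij}G$.
- *First skeleton inequality* [16]: the function $u(xy|zw)=G(x,y)G(z,w)-\langle\phi_1(x)\phi_1(y)\phi_2(z)\phi_2(w)\rangle$ obeys
$$0\le u\le2g\int_{x'}G(x,x')G(y,x')G(z,x')G(w,x').$$

The last two hold for two components because their random-walk proofs need only the first. By $O(2)$ symmetry, $\langle\phi_i\phi_j\phi_k\phi_l\rangle$ equals $\delta_{ij}\delta_{kl}(GG-u)$ plus two permutations. Hence
$$0\le\langle\phi_1(x)\phi_1(y);|\phi(z)|^2\rangle\le2G(x,z)G(z,y). \tag{8}$$

*The spectrum.* We follow the continuity argument of [16]. Let the bare mass $r$ vary, and put $m_r^2=r+4gG(x,x)$. Integration by parts gives
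$$(-\hbar^{-2}\partial_u^2-\Delta+m_r^2)G=\delta+E,\qquad0\le E\le8g^2\,G^3*G .$$
With $E_0=\int E$, we have $\int G=(1+E_0)/m_r^2$.

Suppose $m_r\ge m$. Since $\hbar\le1$, summing over Matsubara frequencies bounds the spatial Fourier transform of $G$, at any time separation, by $C(1+E_0)/\omega_k^2$. Thus $\int G^3\lesssim(1+E_0)^3\ln(2/m)$, and
$$E_0\lesssim(1+E_0)^4g^2Q/m^2 .$$

For $r>0$, the Brascamp–Lieb inequality gives $\int G\le1/r$ and $G(x,x)\le1+1/r$. So $E_0\to0$ as $r\to\infty$. Since $E_0$ is continuous in $r$ and $g^2Q/m^2\le\eta^2Q$ is small, $E_0\lesssim g^2Q/m^2$ persists as $r$ decreases, for as long as $m_r\ge m$. During this descent $G(x,x)\lesssim1$, so $m_r$ does reach $m$. This proves that $r(t_0)$ exists and bounds the spectrum.

*Proof of (6).* Let $h\ge0$ be the kernel of $P_\ell$, placed on one time slice. The Gaussian inequality gives the first bound. The bubble $\widehat{G^2}(k)$ is $\lesssim1/\omega_k$, so
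$$\beta^2:=\sum_{x,y}h_xh_yG(x,y)^2\lesssim(1+\ell)^{-2}.$$
The Gaussian inequality also gives $\|P_\ell(\phi_1\phi_2)\|_4\lesssim\beta$, and a rotation gives the same for $\phi_1^2-\phi_2^2$.

For the trace $A=\sum h_x|\phi_x|^2$, tilt the measure by $e^{\theta A/2}$. By (8), $0\le\partial_\theta G\le GhG$, so $0\le\partial_\theta\beta\le\beta^2$. For $|\theta|\le1/2\beta(0)$ we therefore have $\beta(\theta)\le2\beta(0)$. By (8) again, $\mathrm{Var}_\theta A\le16\beta(0)^2$. Thus $\ln\langle e^{\theta(A-\langle A\rangle)/2}\rangle\le\frac12$ in this range, and $\|A-\langle A\rangle\|_4\lesssim\beta(0)$.

*Proof of (7).* Integrate by parts along a shift of $\phi$ that is constant in Euclidean time. The mean Hessian of $U$ is $\omega^2$, so
$$(U'(a),\phi(a'))=a\cdot a',\qquad(U'(a),U'(a))=a\cdot\omega^2a .$$
Since $F=U'-\omega^2\phi$, the form $(F,F)$ has symbol $\omega_k^2(\omega_k^2\hat G(k,0)-1)\le E_0\omega_k^2$. ∎

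### B. The initial Gaussian law

In the eigenbasis of $H_0$, the weights of the symmetrised product $\frac12\langle\{X^\dagger,Y\}\rangle$ exceed those of $(X,Y)$ by the factor $x\coth x\in[1,1+x^2/3]$, where $2x$ is the energy difference. For self-adjoint $X$ this gives the standard bound [17]
$$0\le\langle X^2\rangle-(X,X)\le\tfrac1{12}\langle[X,[H_0,X]]\rangle. \tag{9}$$
The double commutator for $X=F(a)$ has mean $\lesssim g^2|a|_2^2$. With (7),
$$\langle F(a)^2\rangle_{\rho_0}\lessapprox g^2\big(|a|_2^2+\kappa^{-2}|\nabla a|_2^2\big). \tag{10}$$

**Lemma 2.** *Let $B=\pi(a)-\phi(a')$ and $v=|a|_2^2+a'\cdot\omega^{-2}a'$. Then*
$$|\langle e^{iB}\rangle_{\rho_0}-e^{-v/2}|\lesssim\eta\sqrt{Qv}+\hbar\big(|a'|_2^2+a\cdot\omega^2a\big)^{1/2}.$$

*Proof.* Put $B'=\phi(a)+\pi(\omega^{-2}a')$. Then
$$\tfrac i\hbar[H_0,B']=B-F(\omega^{-2}a'),\qquad[B',B]=i\hbar v .$$
Apply the KMS identity $(\frac i\hbar[H_0,B'],Y)=-\frac i\hbar\langle[B',Y]\rangle$ to $Y=e^{i\theta B}$. It gives
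$$(B,Y)=i\theta v\langle Y\rangle+(F(\omega^{-2}a'),Y).$$
By (7) and $(Y,Y)\le1$, the last term is $\lesssim\eta\sqrt{Qv}$.

The difference between the symmetrised and Duhamel products is a positive form, bounded by the symmetrised one. Cauchy–Schwarz and (9) therefore give
$$|\langle BY\rangle-(B,Y)|^2\le\langle[B,[H_0,B]]\rangle=\hbar^2(|a'|_2^2+a\cdot\omega^2a).$$
So $(\partial_\theta+\theta v)\langle e^{i\theta B}\rangle$ obeys the stated bound. Integrate over $0\le\theta\le1$. ∎

## IV. Entropy controls the departure from equilibrium

We now represent the field in any state as an equilibrium field plus a displacement $Z$, whose size is bounded by the relative entropy $S(\rho|\rho_0)$. The use of relative entropy to follow a dynamics goes back to Yau [18]. Our estimates on $Z$ resemble those in the variational treatment of Euclidean $\phi^4_3$ [19].

### A. A transport inequality

**Lemma 3.** *For any state $\rho$ with $S(\rho|\rho_0)<\infty$, there are classical random fields $(\phi,Z)$ such that $\phi$ has the field distribution of $\rho_0$, $\phi+Z$ has that of $\rho$, and*
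$$\mathbb E\,\mathcal R(\phi,Z)\le S(\rho|\rho_0),\qquad\mathcal R=U(\phi+Z)-U(\phi)-U'(\phi)\cdot Z .$$

*Proof.* Let $A(\phi)$ be bounded and continuous, and let $A_n$ be its average over slices. The Gibbs variational principle gives
$$\langle A\rangle_\rho-S(\rho|\rho_0)\le\ln\frac{\mathrm{Tr}\,e^{-H_0+A}}{\mathrm{Tr}\,e^{-H_0}}=\lim_{n\to\infty}\ln\mathbb E_{\mu_n}e^{A_n}.$$
For $\mu'\propto e^{A_n}\mu_n$, the last logarithm equals $\mathbb E_{\mu'}A_n-S(\mu'|\mu_n)$.

Let $\phi\mapsto\phi+Z$ be the Brenier map from $\mu_n$ to $\mu'$. We use the above-tangent inequality [20],
$$S(\mu'|\mu_n)\ge\mathbb E_{\mu_n}\big[\mathcal A_n(\phi+Z)-\mathcal A_n(\phi)-\mathcal A_n'(\phi)\cdot Z\big].$$
It follows from the change of variables formula, $\ln\det(1+\nabla Z)\le\operatorname{div}Z$, and integration by parts. It needs no convexity of $\mathcal A_n$.

The kinetic part of $\mathcal A_n$ contributes a nonnegative amount, which we drop. Hence
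$$\ln\mathbb E_{\mu_n}e^{A_n}\le\mathbb E_{\mu_n}A^*(\phi^0),\qquad A^*(\phi)=\sup_Z[A(\phi+Z)-\mathcal R(\phi,Z)].$$
At fixed $L$ we have $\mathcal R\ge c|Z|_4^4-C(1+|\phi|_4^4)$, so $A^*$ is continuous and grows at most quartically. Letting $n\to\infty$,
$$\langle A\rangle_\rho-\langle A^*\rangle_{\rho_0}\le S(\rho|\rho_0).$$
By Kantorovich duality [21], the supremum of the left side over $A$ is the minimum of $\mathbb E\mathcal R$ over couplings. ∎

### B. The cost of a displacement

We need a product estimate. Let $0<\alpha\le1$ and $1/q+1/q'=1$. Suppose that $\|P_\ell Y\|_q\lesssim(1+\ell)^{-\alpha}$ for $\ell\le2/m$, and that
$$m^\alpha\|\Psi\|_{q'}\le N,\qquad\|\Psi(\cdot+y)-\Psi\|_{q'}\le N|y|^\alpha .$$
Then
$$|\overline{Y\Psi}|\lesssim QN. \tag{11}$$
To prove this, decompose
$$1=(1-P_1)+\sum_\ell P_\ell(1-P_\ell)+P_{\ell'},$$
where $\ell^2$ runs through $1,2,4,\dots,\ell'^2/2$ and $1/m\le\ell'\le2/m$. Since $\|(1-P_\ell)\Psi\|_{q'}\lesssim N\ell^\alpha$, each of the $O(Q)$ terms contributes $O(N)$.

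**Lemma 4.** *Let $D^2=\|\nabla Z\|_2^2+m^2\|Z\|_2^2$ and $\nu=\eta^{3/2}Q^4$. The coupling of Lemma 3 obeys*
$$\tfrac12(1-\nu)D^2+\tfrac g8\|Z\|_4^4\le L^{-3}S(\rho|\rho_0)+C\kappa^3 .$$

*Proof.* Expanding $U$,
$$L^{-3}\mathbb E\mathcal R=\tfrac12D^2+\tfrac g4\|Z\|_4^4+g\,\overline{\tfrac12(\operatorname{tr}W)|Z|^2+Z\cdot WZ+(\phi\cdot Z)|Z|^2}.$$
For the $W$ terms, use (6) and (11) with $\alpha=1$, $q=4$ and $N=CD\|Z\|_4$.

For the last term take $\alpha=\frac12$ and $q=8$. The difference of $|Z|^2Z$ between two points is $\lesssim|Z-Z'|^{1/2}(|Z|+|Z'|)^{5/2}$, so Hölder's inequality allows $N=CD^{1/2}\|Z\|_4^{5/2}$.

By Young's inequality, the terms containing $W$ or $\phi$ total at most
$$CgQ\big(D\|Z\|_4+D^{1/2}\|Z\|_4^{5/2}\big)\le\tfrac\nu2D^2+\tfrac g8\|Z\|_4^4+Cg^3Q^8\nu^{-2}.$$
Finally, $g^3Q^8\nu^{-2}=\kappa^3$. ∎

### C. The displacement grows no faster than the free roll

**Lemma 5.** *For $t_0\le s\le t$ there is a coupling for $\rho(s)$ with*
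$$D^2+g\|Z\|_4^4\lessapprox\min\big(\kappa^3e^{2\Gamma(s)},\ \kappa^4/g\big). \tag{12}$$

*Proof.* Write $H(s)=H_0-\frac12\delta(s)\sum|\phi_x|^2$, where $\delta(s)=m^2+\kappa^3s$. Both $\delta/\kappa^2$ and $\kappa(t-t_0)$ are $\lessapprox1$.

Put $f(s)=L^{-3}S(\rho(s)|\rho_0)$ and $y(s)=\langle|\phi_x|^2\rangle_s-2G_0$. The von Neumann entropy is conserved, so $f$ is the increase of $\langle H_0\rangle$ per site:
$$f(s)=\tfrac12\delta(s)y(s)-\tfrac12\kappa^3\int_{t_0}^sy(s')\,ds' . \tag{13}$$

Let $\Pi$ project on $\hat k^2\le4\delta(t)$, and put $w^2=\langle|(\Pi\phi)_x|^2\rangle_s$. Conjugating $\rho(s)$ by $\exp(-i\theta|\Pi\phi|_2^2/2\hbar)$ shifts $\pi$ by $-\theta\Pi\phi$. This preserves the field distribution and the von Neumann entropy. For $\theta=\dot w/w$ it lowers $f$ by $\frac12\dot w^2$. Applying Lemma 4 to the conjugated state gives
$$\tfrac12\dot w^2+\tfrac12(1-\nu)D^2+\tfrac g8\|Z\|_4^4\le f+C\kappa^3. \tag{14}$$

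Next, $y=\|Z\|_2^2+2\overline{\phi\cdot Z}$, and Lemma 1 gives
$$|\overline{\phi\cdot Z}|\le\|\omega^{-1}\phi\|_2D\lesssim\kappa^{-1/2}D .$$
Put $f_*(s)=\kappa^3+\sup_{s'\le s}f(s')$. By (14), $D\lesssim f_*^{1/2}$, so (13) gives
$$f\le\tfrac12\delta\|Z\|_2^2+Q^C\kappa^{3/2}f_*^{1/2}. \tag{15}$$
Inserting $\|Z\|_2^2\le\|Z\|_4^2\lesssim(f_*/g)^{1/2}$ yields $f_*\lessapprox\kappa^4/g$. This proves the second bound in (12).

For the first bound, put $w_*(s)=1+\kappa^{-1/2}\sup_{s'\le s}w(s')$. Lemma 1 gives $\|\Pi\phi\|_2^2\lessapprox\kappa$, so $\|\Pi Z\|_2\le\kappa^{1/2}(w_*+Q^C)$. The remaining modes satisfy
$$\tfrac12\delta\|(1-\Pi)Z\|_2^2\le D^2/8\le\tfrac12f+C\kappa^3 .$$
Hence (15) gives $f_*\lessapprox\kappa^3w_*^2$.

Now combine (14) and (15), using
$$(1-\nu)D^2\ge(1-\nu)m^2\|\Pi Z\|_2^2+\delta\|(1-\Pi)Z\|_2^2 .$$
The result is
$$\dot w^2\le(\kappa^3s+\nu m^2)_+\|\Pi Z\|_2^2+Q^C\kappa^3w_* .$$
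Since $\dot\Gamma^2=\kappa^3s_+$, almost everywhere
$$\dot w_*\le(\dot\Gamma+\sqrt\nu\,m)\,w_*+Q^C\kappa\,w_*^{1/2}.$$
This is a linear inequality for $w_*^{1/2}$. We have $w_*(t_0)\lessapprox1$, and $\sqrt\nu\,m(t-t_0)\le1$ for large $p$. Therefore $w_*\lessapprox e^{\Gamma}$ and $f_*\lessapprox\kappa^3e^{2\Gamma}$. ∎

The second bound in (12) gives $\|Z\|_2^2\lessapprox\kappa/\eta$, while $\|P_{1/\kappa}\phi\|_2^2\lessapprox\kappa$. Comparing with (2) proves part (c) of the theorem. From now on, $t$ lies in the window (3).

### D. The force on long wavelengths

Put $[a]=|a|_1+\kappa^{-1}|\nabla a|_1+\kappa^{-3/2}|a|_2+\kappa^{-5/2}|\nabla a|_2$.

**Lemma 6.** $\ \langle|F(a)|\rangle_s\lessapprox\eta^{1/2}\kappa^{5/2}e^{2\Gamma(s)}[a]$.

*Proof.* The state is translation invariant, so we may average over translates of $a$. In the coupling of Lemma 5,
$$F(\phi+Z)=F(\phi)+g\big[(\operatorname{tr}W)Z+2WZ\big]+g\big[2(\phi\cdot Z)Z+|Z|^2\phi\big]+g|Z|^2Z .$$
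By (10), the first term contributes $\lessapprox g\kappa^{3/2}[a]$.

For each other term, write the absolute value using a random sign $\varsigma_z$ for the translate by $z$. The term is then averaged against $\tilde a_x=\sum_z\varsigma_za_{x-z}$, which satisfies $|\tilde a|\le[a]$ and $|\nabla\tilde a|\le\kappa[a]\le m[a]$.

Apply (11) with $\Psi=Z\otimes\tilde a$ to the second term, and with $\Psi=Z\otimes Z\otimes\tilde a$ to the third. Apply Cauchy–Schwarz to the fourth. Together they contribute at most
$$CgQ\,[a]\big(D+D^{1/2}\|Z\|_4^{3/2}+\kappa^{-1}D\|Z\|_4^2\big).$$
By (12), this is
$$\lessapprox\kappa^{5/2}[a]\big(\eta e^{\Gamma}+\eta^{5/8}e^{5\Gamma/4}+\eta^{1/2}e^{2\Gamma}\big).\qquad∎$$

## V. The free roll is correct for long wavelengths

By (2) and (12), $D^2\lessapprox\kappa^2\sigma^2$ at time $t$. Fix an absolute constant $c\ge1$ such that $\ell_*=Q^{-c}/\kappa$ satisfies $\ell_*^2D^2\le\sigma^2/Q$. Until Sec. V C we assume $\ell_*\le\ell\le\xi$.

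Let $\psi$ be a linear combination, with boundedly many bounded coefficients, of the kernels $\sigma^{-1}(\xi\nabla)^jP_\ell\delta_x$ with $j\le4$. We shall find the characteristic function of $\phi(\psi)$.

### A. Removing the interaction

Let $a(s)$ solve the linear equation backwards from time $t$:
$$\ddot a+(-\Delta+m^2(s))a=0,\qquad a(t)=0,\quad\dot a(t)=-\psi .$$
Write $\hat a_k(s)=\chi_k(s)\hat\psi_k$.

For any solution $\chi$ of the mode equation, put $N^2=|\dot\chi|^2+\Omega^2|\chi|^2$, with $\Omega^2=\hat k^2+\max(\kappa^3|s|,\kappa^2)$. Differentiation gives
$$|\partial_s\ln N|\le\dot\Gamma+\frac{C}{\kappa^{-1}+|s|}.$$
So the propagator between two times has norm $\lessapprox e^{|\Gamma(s')-\Gamma(s)|}$.

Differentiate the mode equation in $k$, and use Duhamel's formula with $|\partial_k\hat k^2|\le2\Omega$ and $|\partial_k^2\hat k^2|\le2$. This gives
$$|\partial_k^j\chi_k(s)|\lessapprox\kappa^{-1-j}e^{\Gamma(t)-\Gamma(s)},\qquad j\le2 .$$
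On $\mathbb Z^3$ we have $|a|_1\lesssim\kappa^{-3/2}|(1+\kappa^2x^2)a|_2$, which we apply to each kernel about its centre. Periodisation does not increase $|a|_1$. The filter $P_\ell$ confines momenta to $|k|\lessapprox\kappa$, up to Gaussian tails. Parseval's identity and (2) now give
$$[a(s)]\lessapprox\kappa^{-3/2}e^{-\Gamma(s)},\qquad|\dot a(t_0)|_2^2+a(t_0)\cdot\omega^2a(t_0)\lessapprox\kappa^2. \tag{16}$$

Put $B(s)=\pi(a(s))-\phi(\dot a(s))$, so that $B(t)=\phi(\psi)$. The linear terms cancel in the exact equation of motion, leaving $\partial_sB+\frac i\hbar[H(s),B]=-F(a)$. Therefore
$$\frac d{ds}\langle e^{iB}\rangle_s=-i\int_0^1d\theta\,\langle e^{i\theta B}F(a)e^{i(1-\theta)B}\rangle_s .$$
Factor $F(a)=|F(a)|^{1/2}\operatorname{sgn}F(a)\,|F(a)|^{1/2}$ and apply Cauchy–Schwarz. Conjugation by $e^{i\theta B}$ shifts $\phi$ by $\theta\hbar a$. So the integrand is bounded by the supremum over $|\zeta|\le\hbar$ of $\langle|F(a)|\rangle_s$ with $\phi$ replaced by $\phi+\zeta a$.

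The shift changes this mean by at most
$$Cg\,|a|_2^2\big(1+\langle|\phi_x|^2\rangle_s+|a|_2^2\big).$$
This is $\lessapprox g$, because $|a|_2^2\lessapprox e^{-2\Gamma(s)}$ and $\langle|\phi_x|^2\rangle_s\lessapprox1+\kappa e^{2\Gamma(s)}$. Lemma 6 and (16) then give
$$\Big|\frac d{ds}\langle e^{iB}\rangle_s\Big|\lessapprox\eta^{1/2}\kappa\,e^{\Gamma(s)}+g .$$

Integrate from $t_0$ to $t$, and apply Lemma 2 at $t_0$, where (16) gives $v\lessapprox1$. We obtain
$$\big|\langle e^{i\phi(\psi)}\rangle_t-e^{-v/2}\big|\lessapprox\eta^{1/2}e^{\Gamma(t)}+\kappa/T\le2Q^{-p}, \tag{17}$$
uniformly in the volume. Here
$$v=L^{-3}\sum_k\mathcal P_k|\hat\psi_k|^2,\qquad\mathcal P_k=\chi_k(t_0)^2+\dot\chi_k(t_0)^2/\omega_k^2 . \tag{18}$$

### B. The spectrum of the free roll

The mode equation is Airy's equation [6]. Put $\bar t=\kappa t$, $q=\hat k^2/\kappa^2$ and $z=K^2+q$. Let $\mathbf A(z)=(\mathrm{Ai}(-z),\,z^{-1/2}\mathrm{Ai}'(-z))$, and define $\mathbf B(z)$ likewise from $\mathrm{Bi}$. Then
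$$\mathcal P_k=\pi^2\kappa^{-2}\,\big|\mathrm{Bi}(\bar t-q)\mathbf A(z)-\mathrm{Ai}(\bar t-q)\mathbf B(z)\big|^2. \tag{19}$$
For $z\ge1$, both $|\mathbf A|^2$ and $|\mathbf B|^2$ are $\asymp z^{-1/2}$. Airy's equation also gives $-1/z\le\partial_z\ln|\mathbf A|^2\le0$.

In the window (3), $\bar t\to\infty$. Using $\mathrm{Bi}(x)^2\sim e^{4x^{3/2}/3}/(\pi\sqrt x)$, we obtain the estimate of $\sigma^2$ in (2) and the following, uniformly in $K$:

- for bounded $\xi|k|$, $\ \mathcal P_k/\mathcal P_0=e^{-\xi^2k^2/2}+o(1)$;
- for $q\le\bar t/2$, $\ \mathcal P_k/\mathcal P_0\lesssim e^{-\xi^2\hat k^2/3}$;
- for $q>\bar t/2$, $\ \mathcal P_k/\mathcal P_0\lesssim\bar t^{1/2}e^{-\Gamma}$.

The last range contributes $\lessapprox e^{-\Gamma}\le Q^{-p}$ to $v$, because $\xi/\ell\lessapprox1$. Hence $v\lesssim1$ for every allowed $\psi$.

Now take $\psi=\sigma^{-1}\sum_i\theta_iP_\ell\delta_{x_i}$, with $\theta_i\in\mathbb R^2$ and $x_i/\xi\to y_i$. Since $\xi\to\infty$, $L/\xi\to\infty$ and $\ell/\xi\to0$, dominated convergence in (18) gives
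$$v\to\sum_{i,j}\theta_i\cdot\theta_j\,e^{-|y_i-y_j|^2/2}.$$
With (17) and Lévy's continuity theorem, this proves the convergence to $\Phi$ when $\ell\ge\ell_*$.

### C. Finer cutoffs

For $\ell<\ell_*$, the symbol of $P_\ell-P_{\ell_*}$ has square at most $\ell_*^2\hat k^2$. By (6),
$$\|(P_\ell-P_{\ell_*})(\phi+Z)\|_2^2\lesssim(1+\ell)^{-1}+\ell_*^2D^2 .$$
This is $o(\sigma^2)$ when $(1+\ell)\sigma^2\to\infty$, so the limit is again $\Phi$.

## VI. Counting the strings

### A. On a coarse mesh

A triangle is pierced when the origin lies in the convex hull of its three field values. The boundary of this event has probability zero for $\Phi$, so its probability converges.

Write the three values of $\Phi$ as $Xe_1,Xe_2,Xe_3$. Here $X$ is a standard Gaussian $2\times3$ matrix, and the $e_i$ are unit vectors with
$$e_1\cdot e_2=e_1\cdot e_3=e^{-\theta^2/2},\qquad e_2\cdot e_3=e^{-\theta^2}.$$
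The triangle is pierced exactly when the kernel of $X$, a uniformly random line, meets the spherical triangle with vertices $e_i$. If that triangle has area $\mathcal S$, the probability is $\mathcal S/2\pi$.

The spherical triangle is right-angled, with equal legs $\vartheta=\arccos e^{-\theta^2/2}$. Hence
$$\tan(\mathcal S/2)=\tan^2(\vartheta/2)=\tanh(\theta^2/4).$$
There are $2/b^2$ triangles per unit area, which gives (4) and completes part (a).

### B. On the lattice

Let $\ell\ge1/(Q\kappa)$, and let $Y$ be a component of $\sigma^{-1}(\xi\nabla)^j\phi_\ell(x)$ with $j\le4$. By (6) and (12), $\langle Y^2\rangle\lessapprox1$. We improve this to a uniform first moment using
$$\langle|Y|\rangle=\frac2\pi\int_0^\infty\frac{1-\langle\cos\theta Y\rangle}{\theta^2}\,d\theta .$$
For $\theta\le Q^{-p/2}$, use the second moment. For $Q^{-p/2}\le\theta\le1$, use (17) and $v\lesssim1$. For $\theta\ge1$, bound the numerator by 2. For large $p$ this gives $\langle|Y|\rangle\lesssim1$.

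On a square of side $R\xi$, summation in each coordinate bounds the maximum of a lattice function by $C_R$ times the averages of the absolute values of the function and its first two rescaled differences. So $\sigma^{-1}\phi_\ell$ and its first two rescaled differences are bounded in probability, uniformly on the square. By Arzelà–Ascoli and part (a), the linear interpolation and its gradient converge in law, uniformly, to $\Phi$ and $\nabla\Phi$.

Almost surely the zeroes of $\Phi$ in the square are nondegenerate and avoid its boundary [22]. Near each of them, a Lipschitz map that is close to $\Phi$ together with its gradient is injective and has degree $\pm1$. It therefore has exactly one zero there, and it has none elsewhere. Thus the count converges in law. The Kac–Rice formula [5,22] gives the mean $R^2/2\pi$, which proves part (b). ∎

## VII. Conclusions

For a hot, weakly coupled quantum field, the free roll gives the string density correctly whenever
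$$(\tau_Q/\tau_0)^{2/3}\,(1-T_G/T_c)\le Q^{-8p},$$
under the other hypotheses of the theorem. Up to powers of $Q$, this says that Kibble's length is shorter than the Ginzburg length $1/\lambda T$. The interaction, the quantum evolution and the non-Gaussian initial state are all treated exactly, and the bounds are uniform in the volume.

The result has three limits.

1. The field must be in equilibrium at a time $-K^2/\kappa$, with $K$ at most a small power of $1/\eta$. This is the situation assumed in Kibble's argument. For a quench that starts at $m\asymp M$, the theorem covers only $\tau_Q/\tau_0$ up to a small fixed power of $1/\lambda$, and we have not reached $\lambda^{-1/2}$ there.
2. The window closes $O(\ln Q)$ e-foldings before saturation, out of about $\frac12\ln(1/\eta)$. This does not affect the leading form (5), but we prove nothing about the network after saturation.
3. We make no claim for quenches that freeze out inside the Ginzburg regime.
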